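\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ns}{\operatorname{ns}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A discrete uncertainty principle from Newton's shell theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Bandeira, Lewis and Mixon showed that for a typical $n\times n$ unitary matrix $U$, the numerical sparsities of $x$ and $Ux$ add up to at least a constant multiple of $n$ for every nonzero $x$.
We give a short proof based on Laplace noise and the mean value property of harmonic functions.
It needs no nets, concentration inequalities or volume estimates, and it gives the lower bound $n/100$ with probability at least $1-2^{1-n}$.
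\end{abstract}

\section{Introduction}

A discrete uncertainty principle limits how sparse a vector can be in two orthonormal bases at once.
For the standard and Fourier bases of $\mathbb{C}^n$, Donoho and Stark~\cite{DonohoS:89} showed that the two support sizes of a nonzero vector have product at least $n$.
When $n$ is prime, Tao~\cite{Tao:05} showed that their sum exceeds $n$.
Support size is sensitive to arbitrarily small perturbations, however, so applications call for inequalities that also cover approximately sparse vectors.
In that setting, random bases do much better than the Fourier basis:

\begin{quote}
For most pairs of orthonormal bases, no nonzero vector is even approximately sparse in both.
\end{quote}

Bandeira, Lewis and Mixon~\cite{BandeiraLM:18} proved a precise form of this statement.
The purpose of this note is to simplify its proof.

\subsection{Background and overview}

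The \textbf{numerical sparsity} of a nonzero vector $x\in\mathbb{C}^n$ is
\[
\ns(x):=\frac{\|x\|_1^2}{\|x\|_2^2}.
\]
It depends continuously on $x$ and lies between $1$ and the size of the support of $x$.
We write $\|U\|_{1\to\infty}$ for the norm of $U$ as an operator from $\ell_1$ to $\ell_\infty$.

\begin{theorem}[Main result; Theorem~2 in~\cite{BandeiraLM:18}]
\label{thm.main}
Every $n\times n$ unitary matrix $U$ satisfies
\begin{equation}
\label{eq.mult}
\ns(x)\ns(Ux)\geq\frac{1}{\|U\|_{1\to\infty}^2}
\qquad\forall x\in\mathbb{C}^n\setminus\{0\}.
\end{equation}
Moreover, for some universal constant $c>0$, a Haar-distributed $U\in\operatorname{U}(n)$ satisfies
\begin{equation}
\label{eq.add}
\ns(x)+\ns(Ux)\geq(c-o(1))n
\qquad\forall x\in\mathbb{C}^n\setminus\{0\}
\end{equation}
with probability $1-e^{-\Omega(n)}$.
\end{theorem}

As in~\cite{BandeiraLM:18}, the multiplicative principle \eqref{eq.mult} takes one line: square the inequality
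\[
\|x\|_2\|Ux\|_2
=\|Ux\|_2^2
\leq\|Ux\|_\infty\|Ux\|_1
\leq\|U\|_{1\to\infty}\|x\|_1\|Ux\|_1
\]
and rearrange.
The substance of the theorem is the additive principle \eqref{eq.add}.
Its original proof uses a net of sparse vectors, together with Gaussian and chi-squared tail bounds, to establish restricted orthogonality for $[I~U]$.
Two results quoted from the compressed sensing literature then lead to the restricted isometry property and from there to the width property.

There is also an older route.
Up to constants, \eqref{eq.add} says that $\|x\|_1+\|Ux\|_1\gtrsim\sqrt{n}\|x\|_2$, which is the complex form of Kashin's splitting theorem~\cite{Kashin:77}.
The simplest earlier proof we know of is Szarek's volume ratio argument~\cite{Szarek:78}; see also Lecture~4 in~\cite{Ball:97}.
It can be summarized as follows.
Let $A$ be the set of unit vectors of $1$-norm at most $2\epsilon\sqrt{n}$.
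One computes the volumes of the $\ell_1$ and $\ell_2$ balls, estimates their ratio, and uses polar coordinates to bound the spherical measure of $A$.
The expected measure of $A\cap U^{-1}A$ is the square of that measure.
If a unit vector $x$ has $\|x\|_1+\|Ux\|_1\leq\epsilon\sqrt{n}$, then a Lipschitz estimate places a cap of radius $\epsilon$ inside $A\cap U^{-1}A$.
Finally, one bounds the measure of such a cap from below and chooses $\epsilon$ so that the two exponential estimates are incompatible for most $U$.

The proof below avoids all of these geometric estimates.
It rests on the ratio
\[
\frac{\|a\|_2}{\|Ua-b\|_2},
\qquad a,b\in\mathbb{C}^n.
\]
By Newton's shell theorem, the $(2n-2)$th power of this ratio has mean at most $1$ over $U$.
On the other hand, translating $(a,b)$ by $(x,Ux)$ moves $x$ into the numerator and leaves the denominator unchanged.
If $a$ and $b$ are drawn from the Laplace distribution, this translation changes their density by a factor of at most $e^{\|x\|_1+\|Ux\|_1}$.
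Together, these facts bound $\|x\|_2$ in terms of $\|x\|_1+\|Ux\|_1$ for all $x$ at once.
Beyond Newton's theorem, the only quantity to compute is the variance of one noise coordinate.

Several ingredients are borrowed.
As in Szarek's proof, we control every $x$ through a single integral whose mean over $U$ is easy to bound.
Litvak, Milman and Pajor translate measures of density proportional to $e^{-\|z\|}$ in order to bound covering numbers (Lemma~4 in the arXiv version of~\cite{LitvakMP:99}), adapting a Gaussian argument of Talagrand; they then treat random sections with a net.
Replacing a net by a change of measure is also the idea behind the PAC-Bayesian method~\cite{AudibertC:11,Oliveira:16}.
Our contribution is to apply the translation to the ratio above and combine it with Newton's theorem, which we have not seen done elsewhere.

\subsection{Outline}

Section~2 proves \eqref{eq.add}, which completes the proof of Theorem~\ref{thm.main}.
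The other two sections are brief complements.
Section~3 shows that our bound on the failure probability has the correct form, and Section~4 treats real orthogonal matrices and sparse signal demixing.

\section{Proof of the additive principle}

We prove \eqref{eq.add} in the following explicit form.

\begin{theorem}
\label{thm.explicit}
For a Haar-distributed $U\in\operatorname{U}(n)$ and any $c>0$,
\begin{equation}
\label{eq.failure}
\Pr\Big(\ns(x)+\ns(Ux)<cn\ \text{ for some }x\neq0\Big)\leq(50c)^{n-1}.
\end{equation}
In particular, with probability at least $1-2^{1-n}$, every $x\neq0$ satisfies $\ns(x)+\ns(Ux)\geq n/100$.
\end{theorem}

For every $n$, this implies the explicit Theorem~4 in~\cite{BandeiraLM:18}, where the lower bound is $\frac19\lfloor n/60000\rfloor$ and the probability is at least $1-8e^{-n/4096}$.
The case $n=1$ is trivial, so from now on we take $n\geq2$ and put
\[
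p:=2n-2.
\]

\begin{definition}
\label{def.potential}
Let $\xi,\eta\in\mathbb{C}^n$ be independent \textbf{Laplace vectors}, each with density $(2\pi)^{-n}e^{-\|z\|_1}$.
The \textbf{potential} of a fixed unitary matrix $U$ is
\[
Z(U):=\E_{\xi,\eta}\bigg(\frac{\|\xi\|_2}{\|U\xi-\eta\|_2}\bigg)^p\in(0,\infty].
\]
\end{definition}

We use two properties of this noise.
First, each coordinate has mean zero and second absolute moment $\int_0^\infty r^3e^{-r}\,dr=6$.
Second, the triangle inequality gives $e^{-\|z-x\|_1}\leq e^{\|x\|_1}e^{-\|z\|_1}$, so comparing densities yields
\begin{equation}
\label{eq.shift}
\E f(\xi+x,\eta+y)\leq e^{\|x\|_1+\|y\|_1}\,\E f(\xi,\eta)
\end{equation}
for all $x,y\in\mathbb{C}^n$ and all measurable $f\geq0$.

The randomness of $U$ enters only through the following classical identity.

\begin{lemma}[Newton's shell theorem]
\label{lem.newton}
If $U\in\operatorname{U}(n)$ is Haar-distributed and $a,b\in\mathbb{C}^n$ have different $2$-norms, then
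\[
\E_U\|Ua-b\|_2^{-p}=\max\{\|a\|_2,\|b\|_2\}^{-p}.
\]
\end{lemma}

\begin{proof}
Since $\|Ua-b\|_2=\|U^*b-a\|_2$ and $U^*$ is also Haar-distributed, we may assume $\|a\|_2<\|b\|_2$.
The function $z\mapsto\|z-b\|_2^{2-2n}$ is harmonic on $\mathbb{C}^n=\mathbb{R}^{2n}$ away from $b$, and $Ua$ is uniform on the sphere of radius $\|a\|_2$ about the origin.
By the mean value property, the expectation equals the value at the origin, which is $\|b\|_2^{-p}$.
\end{proof}

The other half of the argument is an uncertainty principle that holds for every unitary matrix, with a constant determined by its potential.

\begin{theorem}
\label{thm.potential}
For every $U\in\operatorname{U}(n)$ and every nonzero $x\in\mathbb{C}^n$,
\[
\ns(x)+\ns(Ux)\geq\frac{(n-1)^2}{6e^2n}\,Z(U)^{-1/(n-1)}.
\]
\end{theorem}

We first deduce Theorem~\ref{thm.explicit}.

\begin{proof}[Proof of Theorem~\ref{thm.explicit}]
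We may assume $c<1/50$.
Since $\ns\geq1$, we may also assume $cn>2$, and hence $n>100$.
Almost surely $\|\xi\|_2\neq\|\eta\|_2$, so Tonelli's theorem and Lemma~\ref{lem.newton} give
\[
\E_UZ(U)=\E_{\xi,\eta}\bigg(\frac{\|\xi\|_2}{\max\{\|\xi\|_2,\|\eta\|_2\}}\bigg)^p\leq1.
\]
On the event in \eqref{eq.failure}, Theorem~\ref{thm.potential} forces $Z(U)\geq(50c)^{-(n-1)}$, because $6e^2(\frac{n}{n-1})^2\leq6e^2(1.01)^2<50$.
Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.potential}]
Here $U$ is fixed, and all expectations are over $\xi$ and $\eta$.
Rescale $x$ so that $\|x\|_1+\|Ux\|_1=p$, and set
\[
D:=\|U\xi-\eta\|_2=\|U(\xi+x)-(\eta+Ux)\|_2.
\]
Then $D>0$ almost surely.
Since $\xi$ and $\eta$ are independent and centered, $\E D^2=\E\|\xi\|_2^2+\E\|\eta\|_2^2=12n$.
Therefore
\begin{equation}
\label{eq.chain}
\|x\|_2
\leq\E\|\xi+x\|_2
\leq\big(\E D^2\big)^{1/2}\bigg(\E\frac{\|\xi+x\|_2^p}{D^p}\bigg)^{1/p}
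\leq\sqrt{12n}\cdot e\,Z(U)^{1/p}.
\end{equation}
The first step is Jensen's inequality.
The second is Cauchy--Schwarz, combined with $p\geq2$.
The third is \eqref{eq.shift} with $y=Ux$ and $f(a,b)=\|a\|_2^p/\|Ua-b\|_2^p$.
We conclude that
\[
\ns(x)+\ns(Ux)
=\frac{\|x\|_1^2+\|Ux\|_1^2}{\|x\|_2^2}
\geq\frac{p^2}{2\|x\|_2^2}
\geq\frac{p^2}{24e^2n}\,Z(U)^{-2/p},
\]
and this is the claim, since $p=2(n-1)$.
\end{proof}

\section{Low uncertainty with a random unitary matrix}

We make no claim that the constant $50$ is best possible.
Apart from that constant, though, a single test vector shows that \eqref{eq.failure} is sharp.

\begin{theorem}
If $6/n\leq c\leq1$, then the probability in \eqref{eq.failure} is at least $(c/4)^{n-1}$.
\end{theorem}

\begin{proof}
Let $e_1$ be the first standard basis vector, and put $w:=1-|U_{11}|^2$.
The squared moduli of the entries of $Ue_1$ form a uniformly random point of the probability simplex, so $w<c/4$ with probability $(c/4)^{n-1}$.
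Cauchy--Schwarz gives $\|Ue_1\|_1\leq1+\sqrt{nw}$, so on this event,
\[
\ns(e_1)+\ns(Ue_1)\leq1+(1+\sqrt{nw})^2\leq3+2nw<cn.\qedhere
\]
\end{proof}

\section{Applications}

We close with explicit versions of two known results.

\subsection{Kashin's theorem for orthogonal matrices}

Let $n\geq4$, and let $U$ be Haar-distributed on the orthogonal group $\operatorname{O}(n)$.
Take $p=n-2$, the exponent for which Lemma~\ref{lem.newton} holds in $\mathbb{R}^n$, and give $\xi,\eta\in\mathbb{R}^n$ the density $2^{-n}e^{-\|z\|_1}$.
Each coordinate now has variance $2$, so \eqref{eq.chain} holds with $4n$ in place of $12n$.
As before, $\E_UZ(U)\leq1$.
Thus, with probability at least $1-2^{2-n}$, we have $Z(U)^{1/p}\leq2$ and
\[
\frac{n-2}{4e\sqrt{n}}\|x\|_2\leq\|x\|_1+\|Ux\|_1\leq2\sqrt{n}\|x\|_2
\qquad\forall x\in\mathbb{R}^n,
\]
where the upper bound is Cauchy--Schwarz.

\subsection{Demixing sparse signals}

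Suppose $U\in\operatorname{U}(n)$ satisfies $\ns(x)+\ns(Ux)\geq n/100$ for all $x\neq0$.
The standard nullspace argument (see~\cite{KashinT:07}) then shows that $\ell_1$ minimization recovers $v\in\mathbb{C}^{2n}$ from $[I~U]v$ whenever the support $S$ of $v$ has size less than $n/800$.
Indeed, each nonzero null vector of $[I~U]$ has the form $z=[Ux;-x]$, and so $\ns(z)\geq\frac12(\ns(x)+\ns(Ux))\geq n/200$.
Hence $\|z_S\|_1\leq\sqrt{|S|}\,\|z\|_2<\frac12\|z\|_1$, and
\[
\|v+z\|_1\geq\|v\|_1-\|z_S\|_1+\|z_{S^c}\|_1>\|v\|_1.
\]

\end{document}
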